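# Nested Expressions Capture Equilibrium Logic with Explicit Negation in Polynomial Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguado et al. (2019) proved that the answer sets of a program with nested expressions and explicit negation are its equilibrium models. We extend this correspondence from programs to arbitrary theories at polynomial cost. Every finite theory on $n$ atoms can be translated, in polynomial time and without auxiliary atoms, into a strongly equivalent program with at most $\lceil n/2\rceil$ rules. Already without explicit negation, this answers a question of Cabalar and Ferraris (2007). The bound $\lceil n/2\rceil$ is optimal, and we determine the least number of rules needed by each theory. We also show that a nearly cubic growth in size is unavoidable, and that polynomial size cannot always be combined with the least number of rules. Finally, we characterise the formulas that a program can replace in every context, including the scope of explicit negation, and prove that no polynomial translation exists for this stronger equivalence.

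## 1 Introduction

Answer sets were first defined by means of a *reduct*, for rules built from literals (Gelfond and Lifschitz 1991). Lifschitz, Tang and Turner (1999) extended the reduct to rules whose bodies and heads are *nested expressions*, that is, free combinations of conjunction, disjunction and default negation $\neg$. *Equilibrium Logic* (Pearce 1997) goes further and assigns a meaning to every propositional theory. Aguado et al. (2019) allowed explicit negation $\sim$ to be nested in both formalisms, using a five-valued logic called $\mathcal X_5$. Their central result (Theorem 3 in that paper) is that, for programs, answer sets and equilibrium models coincide.

Many natural theories are not programs. Suppose that a crossing may be opened ($z$) if each approaching train ($p_i$) is being held at its signal ($q_i$). This is expressed by
$$\chi_m \;:=\; \big((p_1\to q_1)\wedge\dots\wedge(p_m\to q_m)\big)\to z, \tag{1}$$
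which has implications in its antecedent. Cabalar and Ferraris (2007) showed that every theory is strongly equivalent to some program. However, the known translations either take exponential space or introduce auxiliary atoms (Cabalar, Pearce and Valverde 2005). In the second case, strong equivalence only holds after hiding the new atoms and excluding them from the context. Cabalar and Ferraris closed their paper by asking whether there is a strongly equivalent translation into programs with nested expressions that takes polynomial space or time.

In this paper we construct such a translation for the whole language of $\mathcal X_5$. Its output applies $\sim$ only to atoms. Thus the original reduct of Lifschitz, Tang and Turner suffices to obtain the equilibrium models of any finite theory, with polynomial overhead and over the same atoms. The construction classifies the countermodels $\langle H,T\rangle$ by the cardinality of $H$. Once this cardinality is fixed, the absence of a literal from $H$ can be expressed by the presence of sufficiently many others. This idea comes from circuit complexity and is due to Berkowitz (1982).

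Section 2 recalls the definitions and results we need, and Section 3 presents the translation. Section 4 studies how far the number of rules and the size can be reduced. Section 5 deals with strong equivalence on substitutions. Related work is discussed in Section 6, and Section 7 contains the conclusions.

## 2 Programs and theories with explicit negation

*Formulas* are built from atoms and $\bot$ with $\wedge,\vee,\to$ and $\sim$. We abbreviate $\varphi\to\bot$ as $\neg\varphi$, and $\neg\bot$ as $\top$. A *theory* is a set of formulas, and a finite theory is identified with its conjunction. The *size* $|\varphi|$ counts the occurrences of atoms, constants and connectives.

A *nested expression* is a formula that uses $\to$ only through $\neg$. A *rule* has the form $F\to G$, where the *body* $F$ and the *head* $G$ are nested expressions. A *program* is a set of rules. An *explicit literal* is an atom $p$ or its negation ${\sim}p$. A formula is in *NNF* if $\sim$ is applied only to atoms.

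An *$\mathcal X_5$-interpretation* is a pair $M=\langle H,T\rangle$ of consistent sets of explicit literals with $H\subseteq T$. Satisfaction, written $\models$, and falsification are defined in the following table, where $T\models\varphi$ stands for $\langle T,T\rangle\models\varphi$.

| formula | satisfied by $M$ when | falsified by $M$ when |
|---|---|---|
| $\bot$ | never | always |
| $p$ | $p\in H$ | ${\sim}p\in H$ |
| $\varphi\wedge\psi$ | both are satisfied | at least one is falsified |
| $\varphi\vee\psi$ | at least one is satisfied | both are falsified |
| ${\sim}\varphi$ | $\varphi$ is falsified | $\varphi$ is satisfied |
| $\varphi\to\psi$ | $M\models\varphi$ implies $M\models\psi$, and $T\models\varphi$ implies $T\models\psi$ | $T\models\varphi$ and $M$ falsifies $\psi$ |

A model $\langle T,T\rangle$ of a theory is an *equilibrium model* if no $\langle H,T\rangle$ with $H\subsetneq T$ is a model. The *reduct* $F^T$ of a nested expression replaces each maximal subexpression $\neg G$ by $\bot$ if $T\models G$, and by $\top$ otherwise. The reduct $\Pi^T$ of a program does this in all bodies and heads. The set $T$ is an *answer set* of $\Pi$ if it is a minimal model of $\Pi^T$.

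Two theories are *strongly equivalent* if they have the same equilibrium models whenever the same theory is added to both. Formulas $\alpha$ and $\alpha'$ are *strongly equivalent on substitutions* if $\varphi[\alpha/p]$ and $\varphi[\alpha'/p]$ are strongly equivalent for every $\varphi$. We write $\alpha\cong\alpha'$ for this relation.

We use the following results of Aguado et al. (2019).

- **(F1)** If $\langle H,T\rangle$ satisfies (falsifies) a formula, so does $\langle T,T\rangle$. No interpretation both satisfies and falsifies a formula.
- **(F2)** $\langle H,T\rangle$ satisfies $\neg\varphi$ iff $T\not\models\varphi$, and falsifies $\neg\varphi$ iff $T\models\varphi$.
- **(F3)** For a nested expression $F$, we have $\langle H,T\rangle\models F$ iff $H\models F^T$. A set $T$ is an answer set of a program iff $\langle T,T\rangle$ is an equilibrium model of it.
- **(F4)** Two formulas are strongly equivalent iff they have the same models. They are related by $\cong$ iff, in addition, they are falsified by the same interpretations.
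- **(F5)** For every nested expression $F$ there is a nested expression $F'\cong F$ in NNF.

**Definition 1 (failure).** A rule $F\to G$ *fails at* $M$ if $M\models F$ and $M\not\models G$. □

Thus $\langle H,T\rangle\models\Pi$ iff no rule of $\Pi$ fails at $\langle H,T\rangle$ or at $\langle T,T\rangle$. By (F3), $H$ is a model of $\Pi^T$ iff no rule fails at $\langle H,T\rangle$.

We also need classical *Boolean formulas*. These are binary trees of $\wedge$ and $\vee$ whose leaves are variables $x$, complemented variables $\overline x$, or the constants $0,1$. Their size is the number of leaves. De Morgan's laws give each $\beta$ a complement $\overline\beta$ of the same size. A Boolean formula is *monotone* if it has no complemented variables. We identify an assignment with its set of true variables.

**Lemma 1.** *Fix $T$. Each of the following conditions on $H\subseteq T$ is computed by a monotone Boolean formula of size at most $|\varphi|$ in the variables "$L\in H$":*

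1. *$\langle H,T\rangle$ satisfies $\varphi$, where $\varphi$ is a nested expression;*
2. *$\langle H,T\rangle$ falsifies $\varphi$, where $\varphi$ is a nested expression, a finite program or a formula in NNF.*

*Proof.* For nested expressions, both claims follow by simultaneous induction, since by (F2) a subexpression $\neg G$ contributes a constant. With $T$ fixed, the falsification condition of an implication is either $0$ or that of its consequent. This gives the claim for programs. It also gives the step for $\to$ in an induction on formulas in NNF, whose base cases are $\bot$ and the explicit literals. □

**Corollary 1.** *If a rule fails at $\langle H_1,T\rangle$ and at $\langle H_2,T\rangle$, and $H_1\subseteq H\subseteq H_2$, then it fails at $\langle H,T\rangle$.* □

The *$k$-th threshold function* is true when at least $k$ of its arguments are true. Let $\theta(m,k)$ be the least size of a monotone formula for this function on $m$ arguments. Valiant (1984) proved that $\theta(m,k)=O(m^{5.3})$. Moreover, monotone threshold formulas can be constructed in time polynomial in $m$, by unfolding the sorting networks of depth $O(\log m)$ of Ajtai, Komlós and Szemerédi (1983).

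## 3 A polynomial translation into programs

We assume from now on that the theories to be translated contain at least one atom. Let $\Lambda$ be a finite set of explicit literals, and take two Boolean variables $h_L,t_L$ for each $L\in\Lambda$. For a Boolean formula $\beta$ in these variables, $\beta(H,T)$ denotes its value when $h_L$ means $L\in H$ and $t_L$ means $L\in T$.

**Definition 2 (description).** The formula $\beta$ is a *description* over $\Lambda$ if $\beta(H,T)=1$ implies $\beta(T,T)=1$ for every $\mathcal X_5$-interpretation $\langle H,T\rangle$. It *describes* a theory if the models of the theory are exactly the interpretations with $\beta(H,T)=1$. □

**Lemma 2.** *Given a formula $\varphi$ of size $s$, one can compute in polynomial time a description of $\varphi$ of size at most $s^2$, in which at most $s$ leaves have the form $h_L$ or $\overline{h_L}$. The set $\Lambda$ consists of the explicit literals over the atoms of $\varphi$, or just of those atoms if $\sim$ does not occur in $\varphi$.*

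*Proof.* Define Boolean formulas $\mathsf s(\varphi)$ and $\mathsf f(\varphi)$ as follows.

| formula | $\mathsf s$ | $\mathsf f$ |
|---|---|---|
| $\bot$ | $0$ | $1$ |
| $p$ | $h_p$ | $h_{\sim p}$ |
| $\varphi\wedge\psi$ | $\mathsf s(\varphi)\wedge\mathsf s(\psi)$ | $\mathsf f(\varphi)\vee\mathsf f(\psi)$ |
| $\varphi\vee\psi$ | $\mathsf s(\varphi)\vee\mathsf s(\psi)$ | $\mathsf f(\varphi)\wedge\mathsf f(\psi)$ |
| ${\sim}\varphi$ | $\mathsf f(\varphi)$ | $\mathsf s(\varphi)$ |
| $\varphi\to\psi$ | $(\overline{\mathsf s(\varphi)}\vee\mathsf s(\psi))\wedge\mathsf s'(\varphi\to\psi)$ | $\mathsf s'(\varphi)\wedge\mathsf f(\psi)$ |

The primed versions obey the same clauses with $t,\mathsf s',\mathsf f'$ in place of $h,\mathsf s,\mathsf f$, except that $\mathsf s'(\varphi\to\psi):=\overline{\mathsf s'(\varphi)}\vee\mathsf s'(\psi)$. By induction, $\mathsf s'$ and $\mathsf f'$ express satisfaction and falsification at $\langle T,T\rangle$, and $\mathsf s$ and $\mathsf f$ express them at $\langle H,T\rangle$. By (F1), $\mathsf s(\varphi)$ is a description of $\varphi$.

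Every primed formula has size at most $s$ and contains no variable $h_L$. In $\mathsf s(\varphi)$, each implication of $\varphi$ contributes at most one primed formula, and each occurrence of an atom or of $\bot$ contributes at most one further leaf. Both bounds follow. □

The leaves $h_L$, $t_L$ and $\overline{t_L}$ correspond to the nested expressions $L$, $\neg\neg L$ and $\neg L$. The difficulty lies in $\overline{h_L}$, which by Lemma 1 corresponds to no nested expression. It can, however, be simulated on a restricted set of interpretations.

Let $f$ be a monotone Boolean formula with one variable for each $L\in\Lambda$. A set $A\subseteq\Lambda$ is a *minimal point* of $f$ if $f(A)=1$ and $f$ is false on all proper subsets of $A$. We write $f[\Lambda]$ for the nested expression obtained by putting each literal in place of its variable, and $\bot,\top$ in place of $0,1$. The expression $f[\Lambda-L]$ is defined in the same way, except that the variable of $L$ is replaced by $\bot$.

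**Definition 3.** For any Boolean formula $\beta$ in the variables $h_L,t_L$, the nested expressions $\beta^f$ and $\beta^*$ are obtained by replacing its leaves as follows.

| leaf | $h_L$ | $\overline{h_L}$ | $t_L$ | $\overline{t_L}$ | $0$ | $1$ |
|---|---|---|---|---|---|---|
| in $\beta^f$ | $L$ | $f[\Lambda-L]$ | $\neg\neg L$ | $\neg L$ | $\bot$ | $\top$ |
| in $\beta^*$ | $\neg\neg L$ | $\neg L$ | $\neg\neg L$ | $\neg L$ | $\bot$ | $\top$ |

**Lemma 3.** *For every $\mathcal X_5$-interpretation $\langle H,T\rangle$:*

1. *$\langle H,T\rangle\models\beta^*$ iff $\beta(T,T)=1$;*
2. *if $H\cap\Lambda$ is a minimal point of $f$, then $\langle H,T\rangle\models\beta^f$ iff $\beta(H,T)=1$.*

*Proof.* It is enough to check the leaves. All cases are immediate from the semantics and (F2), except $\overline{h_L}$ in the second claim. Put $A=H\cap\Lambda$. The expression $f[\Lambda-L]$ is satisfied iff $f(A\setminus\{L\})=1$. Since $A$ is a minimal point, this happens iff $L\notin A$. □

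Let $f_k$ be a monotone formula for the $k$-th threshold function on $\Lambda$, with $f_0=1$ and $f_k=0$ for $k>|\Lambda|$. Its minimal points are the sets of cardinality $k$. Put
$$S_k(\beta):=f_{k+1}[\Lambda]\vee\big(f_k[\Lambda]\wedge\beta^{f_k}\big).$$
Writing $c=|H\cap\Lambda|$, Lemma 3 gives
$$\langle H,T\rangle\models S_k(\beta)\quad\text{iff}\quad c>k,\ \text{ or }\ c=k\text{ and }\beta(H,T)=1. \tag{2}$$

**Definition 4 (translation).** Let $\beta$ be a description over $\Lambda$, where $\Lambda$ involves $n\ge1$ atoms. The program $\Pi(\beta)$ consists of the rules
$$\neg\beta^*\vee S_0(\overline\beta)\;\to\;\beta^*\wedge S_1(\beta), \tag{3}$$
$$S_{2j}(\overline\beta)\;\to\;S_{2j+1}(\beta)\qquad\text{for }1\le j<\lceil n/2\rceil. \tag{4}$$

**Proposition 1.** *Some rule of $\Pi(\beta)$ fails at $\langle H,T\rangle$ iff $\beta(H,T)=0$. Consequently, $\beta$ describes $\Pi(\beta)$.*

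*Proof.* If $\beta(T,T)=0$, then $\beta(H,T)=0$ because $\beta$ is a description, and (3) fails by Lemma 3 and (F2).

Suppose now that $\beta(T,T)=1$. Then $\beta^*$ is satisfied and $\neg\beta^*$ is not, so (3) behaves as the instance $j=0$ of (4). Let $c=|H\cap\Lambda|$, and apply (2) to the rule with index $j$.

- If $c<2j$, the body is not satisfied.
- If $c=2j$, the head is not satisfied, and the body is satisfied iff $\beta(H,T)=0$.
- If $c=2j+1$, the body is satisfied, and the head is satisfied iff $\beta(H,T)=1$.
- If $c>2j+1$, the head is satisfied.

So this rule fails iff $c\in\{2j,2j+1\}$ and $\beta(H,T)=0$. It remains to see that a suitable $j$ exists when $\beta(H,T)=0$. In that case $\beta(H,T)\ne\beta(T,T)$, so $H\cap\Lambda$ is a proper subset of $T\cap\Lambda$. The latter set is consistent and hence has at most $n$ elements. Therefore $c\le n-1\le2\lceil n/2\rceil-1$, as required.

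Finally, $\langle H,T\rangle\models\Pi(\beta)$ iff $\beta(H,T)=\beta(T,T)=1$. For a description, this amounts to $\beta(H,T)=1$. □

We can now state the main result.

**Theorem 1 (Polynomial translation).** *There is a polynomial-time algorithm that maps each finite theory $\Gamma$ on $n$ atoms to a program $\Pi(\Gamma)$ in NNF, with no new atoms and at most $\lceil n/2\rceil$ rules, such that:*

1. *for every $\mathcal X_5$-interpretation, $\langle H,T\rangle\models\Gamma$ iff $H$ is a model of $\Pi(\Gamma)^T$;*
2. *$\Gamma$ and $\Pi(\Gamma)$ are strongly equivalent;*
3. *for every program $\Delta$, $\langle T,T\rangle$ is an equilibrium model of $\Gamma\cup\Delta$ iff $T$ is an answer set of $\Pi(\Gamma)\cup\Delta$.*

*If $\sim$ does not occur in $\Gamma$, then it does not occur in $\Pi(\Gamma)$.*

*Proof.* Let $\beta$ be the description of $\Gamma$ given by Lemma 2. Put $\Pi(\Gamma):=\Pi(\beta)$, using threshold formulas constructed in polynomial time. Each rule is obtained by substituting such formulas for leaves of $\beta$ and $\overline\beta$, so the whole construction takes polynomial time. The syntactic claims hold by construction. Claim 1 follows from Proposition 1 and (F3). By Proposition 1, $\Gamma$ and $\Pi(\Gamma)$ have the same models, which gives claim 2. Claim 3 follows from claim 2 and (F3). □

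Since models are preserved, the translation may also be applied formula by formula. In that form it is modular and covers infinite theories.

**Example 1.** For the formula (1), the same counting idea gives a simpler program. With $f_k$ now a threshold formula on $m$ arguments, take for $k=0,\dots,m$ the rule
$$f_k(p_1\wedge q_1,\dots,p_m\wedge q_m)\wedge\bigwedge_{i=1}^m(\neg p_i\vee\neg\neg q_i)\;\to\;z\vee f_{k+1}(p_1,\dots,p_m). \tag{5}$$
Let $P_H=\{i: p_i\in H\}$, and define $Q_H,P_T,Q_T$ likewise. Rule $k$ fails at $\langle H,T\rangle$ iff $z\notin H$, $P_T\subseteq Q_T$ and $|P_H|\le k\le|P_H\cap Q_H|$. Such a $k$ exists iff $P_H\subseteq Q_H$. Hence some rule fails exactly when the antecedent of (1) is satisfied and $z$ is not. Applying this at both $\langle H,T\rangle$ and $\langle T,T\rangle$ shows that (5) and (1) have the same models. □

If $\Gamma$ has size $s$ and we use Valiant's threshold formulas, then $\Pi(\beta)$ has size $O(sn^{6.3}+s^2n)$. The first term can be reduced by allowing more rules.

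**Proposition 2.** *Every theory of size $s$ on $n$ atoms is strongly equivalent to a program in NNF over the same atoms with $O(n^2)$ rules and size $O(sn^{5.3}+s^2n^2)$.*

*Proof.* Let $\beta$ and $\Lambda$ be as in Lemma 2, and let $d=|\Lambda|\le 2n$. We first find a small family $\mathcal F$ of monotone formulas such that every $A\subseteq\Lambda$ is a minimal point of one of them.

We use the amplification result of Valiant (1984), obtained by iterating $(x_1\vee x_2)\wedge(x_3\vee x_4)$. Let $\gamma=(3-\sqrt5)/2$ and $0<\delta,\varepsilon\le1/4$. There is a monotone formula of size $O(\delta^{-3.28}\log^2(1/\varepsilon))$ with the following property. If its inputs are independently true with probability $x$, then it is true with probability at least $1-\varepsilon$ when $x\ge\gamma+\delta$, and with probability at most $\varepsilon$ when $x\le\gamma-\delta$.

Take $\delta=\gamma/(2d+1)$ and $\varepsilon=1/(2d+2)$, so that the size is $O(n^{3.3})$. For $0\le k\le d$, form a list of $2d+1$ items: the $d$ variables, $d+1-k$ ones and $k$ zeros. Replace each input, independently, by a uniformly chosen item with probability $2\gamma$, and by $0$ otherwise. On a set $A$, each input is then true with probability
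$$2\gamma\,\frac{|A|+d+1-k}{2d+1}.$$
This is at least $\gamma+\delta$ if $|A|\ge k$, and at most $\gamma-\delta$ otherwise. So a given set of cardinality $k$ is a minimal point of the random formula with probability at least $1-(k+1)\varepsilon\ge1/2$. Draw $d+1$ independent formulas for each $k$. The probability that some set is a minimal point of none of them is at most $2^d2^{-(d+1)}<1$. Hence a family $\mathcal F$ with at most $(d+1)^2$ members exists.

The program consists of $\top\to\beta^*$ and, for each $f\in\mathcal F$, the rule
$$f[\Lambda]\wedge(\overline\beta)^f\;\to\;\bigvee_{L\in\Lambda}\big(L\wedge f[\Lambda-L]\big).$$
An interpretation satisfies $f[\Lambda]$ but not this head iff $H\cap\Lambda$ is a minimal point of $f$. By Lemma 3, the rule fails iff, in addition, $\beta(H,T)=0$. The rule $\top\to\beta^*$ fails only if $\beta(T,T)=0$, and then $\beta(H,T)=0$ as well. Thus some rule fails iff $\beta(H,T)=0$, and $\beta$ describes the program as in Proposition 1. By Lemma 2 and $d\le 2s$, each rule has size $O(sn^{3.3}+s^2)$. □

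Proposition 1 applies to any description, whatever its origin. Together with Lemma 2, it characterises the succinctness of programs.

**Corollary 2.** *The least size of a program strongly equivalent to a finite theory and the least size of a description of that theory are polynomially related.*

*Proof.* A program of size $s$ has a description of size at most $s^2$. Conversely, apply Proposition 1 to a smallest description, taking as $\Lambda$ the literals it mentions. If it mentions none, the theory is equivalent to $\top$ or $\bot$. □

We mention two further applications. First, Theorem 1 also holds for the logic $\mathcal N_5$ of strong negation (Pearce 1997), where falsifying $\varphi\to\psi$ requires $\langle H,T\rangle\models\varphi$ instead of $T\models\varphi$. It suffices to put $\mathsf f(\varphi\to\psi):=\mathsf s(\varphi)\wedge\mathsf f(\psi)$ in Lemma 2, because a program in NNF has the same models in both logics.

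Second, consider a ground aggregate that compares a weighted sum of literals with a bound, all numbers being integers in binary. Under the semantics of Ferraris (2011), $\langle H,T\rangle$ satisfies it iff the comparison holds in both $H$ and $T$. Iterated addition and comparison have Boolean formulas of polynomial size (see Wegener 1987). So a rule with such aggregates in its body, monotone or not, has the same models as an aggregate-free program of polynomial size over the same atoms.

## 4 Number of rules and lower bounds

Call a set of $\mathcal X_5$-interpretations *increasing* if, whenever it contains $\langle H,T\rangle$, it also contains $\langle H',T\rangle$ for all $H\subseteq H'\subseteq T$. By Lemma 1, the models of a nested expression form an increasing set. The converse also holds.

**Lemma 4.** *If membership in an increasing set depends only on the literals over finitely many atoms, then it is the set of models of a nested expression over those atoms.*

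*Proof.* Let $\Lambda$ be the set of those literals. Take the disjunction, over all members $\langle H,T\rangle$ with $T\subseteq\Lambda$, of
$$\bigwedge_{L\in H}L\wedge\bigwedge_{L\in T}\neg\neg L\wedge\bigwedge_{L\in\Lambda\setminus T}\neg L.$$
This disjunct is satisfied by $\langle H',T'\rangle$ iff $H\subseteq H'$ and $T'\cap\Lambda=T$. □

**Definition 5 (alternation).** Given a finite theory $\Gamma$, let $\ell(H,T)$ be the greatest length $\ell\ge0$ of a chain $H_1\subsetneq\dots\subsetneq H_\ell\subseteq H$ such that $\langle H_i,T\rangle\models\Gamma$ exactly for even $i$. The *alternation* $a(\Gamma)$ is the maximum of $\lceil\ell(H,T)/2\rceil$ over all $\mathcal X_5$-interpretations. □

**Theorem 2.** *The least number of rules in a program strongly equivalent to a finite theory $\Gamma$ is $a(\Gamma)$.*

*Proof.* Let $\Pi$ be strongly equivalent to $\Gamma$, and take a chain of length $\ell\geq 1$ as in Definition 5. If $\ell=1$, then $\Pi$ has a countermodel and so has at least one rule. If $\ell\ge2$, then $T\models\Pi$ by (F1), so some rule fails at $\langle H_i,T\rangle$ for each odd $i$. No rule fails for even $i$. By Corollary 1, the $\lceil\ell/2\rceil$ rules obtained in this way are distinct.

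For the converse, note that $\ell(H,T)$ does not decrease when $H$ grows. It depends only on the literals over the atoms of $\Gamma$, because restricting a chain to those literals gives a chain of the same kind. By Lemma 4, there is a nested expression $E_i$ satisfied exactly when $\ell(H,T)\ge i$. Moreover, $\ell(H,T)$ is even iff $\langle H,T\rangle\models\Gamma$, since otherwise $H$ could be appended to a longest chain.

Consider the rules $E_{2j-1}\to E_{2j}$ for $1\le j\le a(\Gamma)$. One of them fails at $\langle H,T\rangle$ iff $\ell(H,T)$ is odd, that is, iff $\langle H,T\rangle\not\models\Gamma$. By (F1), this program has the same models as $\Gamma$. □

The formula $\chi_m$ in (1) has $2m+1$ atoms and size $O(m)$. It shows that several features of the translation are unavoidable. Call a body *regular* if it is a conjunction of expressions $L$ or $\neg L$, with $L$ an explicit literal, and call a head *regular* if it is a disjunction of such expressions.

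**Theorem 3.** *Let $\Pi$ be a finite program strongly equivalent to $\chi_m$.*

1. *$\Pi$ has at least $m+1$ rules.*
2. *If $\Pi$ has exactly $m+1$ rules, then $|\Pi|\ge\sum_{k=1}^m\theta(m,k)$.*
3. *If each rule has a regular body or a regular head, then $\Pi$ has at least $2^m$ rules.*
4. *In all cases, $|\Pi|=\Omega(m^3/\log^2m)$.*

*Proof.* Let $T$ be the set of atoms of $\chi_m$, so that $T\models\Pi$. For $A,B\subseteq[m]=\{1,\dots,m\}$, put
$$M(A,B):=\langle\{p_i:i\in A\}\cup\{q_i:i\in B\},\,T\rangle.$$
This is a countermodel of $\chi_m$ iff $A\subseteq B$. For a rule $r\in\Pi$, let $\mathcal A_r$ be the family of sets $A$ such that $r$ fails at $M(A,A)$. These families cover all subsets of $[m]$.

Each $\mathcal A_r$ is an antichain. Indeed, if it contained $A\subsetneq B$, then by Corollary 1 the rule $r$ would fail at $M(B,A)$, which is a model. By Lemma 1, satisfaction of the body and of the head of $r$ at $M(A,A)$ are computed by monotone formulas $b_r(A)$ and $c_r(A)$ of total size at most $|r|$. The indicator function of $\mathcal A_r$ is $b_r\wedge\overline{c_r}$.

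*Claim 1.* A maximal chain of subsets of $[m]$ has $m+1$ members, and each antichain contains at most one of them.

*Claim 2.* With $m+1$ rules, each maximal chain meets each $\mathcal A_r$ exactly once, and each set belongs to exactly one $\mathcal A_r$. Two sets that differ by exchanging one element lie on two maximal chains that agree everywhere else. They therefore belong to the same family. It follows that the families $\mathcal A_r$ are the levels $\{A:|A|=k\}$.

Let $r$ correspond to level $k$. By monotonicity, $b_r(A)=1$ for $|A|\ge k$, and $c_r(A)=0$ for $|A|\le k$. Since $r$ does not fail below level $k$, we get $b_r(A)=0$ for $|A|<k$. So $b_r$ computes the $k$-th threshold function, and $|r|\ge\theta(m,k)$.

*Claim 3.* Let $A,B\in\mathcal A_r$. If the body of $r$ is regular, then $b_r$ is a conjunction of variables and constants, so $A\cap B\in\mathcal A_r$. Dually, if the head is regular, then $A\cup B\in\mathcal A_r$. In both cases the antichain property forces $A=B$. Hence $2^m$ rules are needed to cover all sets.

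*Claim 4.* We use the following fact. A Boolean formula of size $u$ can be approximated within $\varepsilon\le1/3$, at every point, by a real polynomial of degree $O(\sqrt u\log(1/\varepsilon))$. This follows from the $O(\sqrt u)$ quantum query bound of Reichardt (2011), by repetition and the polynomial method of Beals et al. (2001).

We may assume that $\Pi$ has fewer than $m^3$ rules. Let $\mu_\rho$ be the distribution on subsets of $[m]$ that includes each element independently with probability $\rho$, and put
$$w_r:=\int_{1/4}^{3/4}\mu_\rho(\mathcal A_r)\,d\rho.$$
Since the families cover all sets, $\sum_r w_r\ge1/2$. The LYM inequality (Lubell 1966) states that $\sum_{A\in\mathcal A}\binom m{|A|}^{-1}\le1$ for every antichain $\mathcal A$. Hence
$$w_r\le\sum_{A\in\mathcal A_r}\int_0^1\rho^{|A|}(1-\rho)^{m-|A|}\,d\rho=\frac1{m+1}\sum_{A\in\mathcal A_r}\binom m{|A|}^{-1}\le\frac1{m+1}.$$
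The rules with $w_r<1/(4m^3)$ contribute less than $1/4$ to the sum. So at least $(m+1)/4$ rules have $w_r\ge1/(4m^3)$. It suffices to show that each of them has size $\Omega(m^2/\log^2m)$.

For such a rule, choose $\rho\in[1/4,3/4]$ with $\mu:=\mu_\rho(\mathcal A_r)\ge1/(2m^3)$. Let $v$ be the indicator function of $\mathcal A_r$. Let $\hat v(J)$, for $J\subseteq[m]$, be its coefficients in the orthonormal Fourier basis for $\mu_\rho$, so that $\sum_J\hat v(J)^2=\mu$. Write $\mathbb E_iv$ for the average of $v$ over coordinate $i$. Adding or removing $i$ takes a member of the antichain $\mathcal A_r$ out of it, so $\mathbb E_iv\le3/4$ on $\mathcal A_r$. Therefore
$$\sum_{J\ni i}\hat v(J)^2=\mathbb E\big[v\,(v-\mathbb E_iv)\big]\ge\mu/4.$$
Summing over $i$ gives
$$\frac{m\mu}4\le\sum_J|J|\,\hat v(J)^2\le\frac{m\mu}8+m\sum_{|J|>m/8}\hat v(J)^2.$$
The last sum is thus at least $\mu/8\ge1/(16m^3)$. Consequently, every polynomial of degree at most $m/8$ differs from $v$ by at least $1/(4m^{3/2})$ at some point. But $v$ has a Boolean formula of size at most $|r|$. Taking $\varepsilon=1/(5m^2)$ in the fact above, we obtain $\sqrt{|r|}\,\log m=\Omega(m)$. □

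Claim 1, applied to $\chi_m$ and to $\chi_m\wedge(y\to y)$ with a new atom $y$, shows that the bound $\lceil n/2\rceil$ is optimal for every $n\geq 1$. The proof of claim 2 shows that threshold formulas are inherent in the problem: any algorithm as in Theorem 1 yields monotone threshold formulas in polynomial time.

**Example 2 (Example 1 continued).** Program (5) has the least possible number of rules. With smallest threshold formulas, its size is $O(\sum_{k=1}^m\theta(m,k))$, because $\theta(m,k)\ge m$ for $1\le k\le m$. By claim 2, this is optimal up to a constant factor among programs with that number of rules. □

In view of Theorems 1 and 2, one might hope for a translation of polynomial size with only $a(\Gamma)$ rules. The next result rules this out by a wide margin.

Let $g_m$ be the monotone function of $m^2$ variables that tests whether a bipartite graph with $m$ vertices on each side has a perfect matching. It has Boolean formulas of size $2^{O(\log^2m)}$, obtained by fixing the random bits in the parallel algorithm of Borodin, von zur Gathen and Hopcroft (1982), after reducing its error. Its monotone formulas have size $2^{\Omega(m)}$ (Raz and Wigderson 1992).

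Take disjoint sets $X_1,\dots,X_k$ of $m^2$ atoms each, with union $X$, and one further atom $z$. Let $\alpha_j$ be a smallest Boolean formula for $g_m$ on $X_j$, with each leaf $\overline x$ replaced by $x\to z$ and with $0,1$ replaced by $\bot,\top$. Put
$$\psi_{k,m}:=\bigwedge_{x\in X\cup\{z\}}\neg\neg x\;\wedge\;(z\vee\alpha_1\vee\dots\vee\alpha_k).$$
If $X\cup\{z\}\subseteq T$ and $z\notin H$, then $x\to z$ is satisfied iff $x\notin H$. Hence $\langle H,T\rangle\models\psi_{k,m}$ iff
$$X\cup\{z\}\subseteq T,\quad\text{and}\quad z\in H\ \text{ or }\ g_m(H\cap X_j)=1\text{ for some }j. \tag{6}$$

**Theorem 4.** *The formula $\psi_{k,m}$ has size $k\,2^{O(\log^2m)}$ and is strongly equivalent to a single rule. However, every strongly equivalent program with at most $k$ rules has size $2^{\Omega(m)}$.*

*Proof.* The size bound holds by construction. By (6), the models form an increasing set, so Lemma 4 provides an equivalent rule $\top\to E$.

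Let $\Pi$ be strongly equivalent to $\psi_{k,m}$ and have at most $k$ rules. Fix $T=X\cup\{z\}$, which is a model, and identify each $H\subseteq X$ with $\langle H,T\rangle$. Then $H$ is a countermodel iff some rule fails at $H$. Let $I(H)$ be the set of rules whose body is satisfied at $H$. By Lemma 1, this set grows with $H$. Since $\emptyset$ is a countermodel, $I(\emptyset)\neq\emptyset$.

Start from $H_0=\emptyset$. At step $j$, look for $Y\subseteq X_j$ with $g_m(Y)=0$ and $I(H_{j-1}\cup Y)\supsetneq I(H_{j-1})$. If there is one, put $H_j=H_{j-1}\cup Y$, which is again a countermodel. If all $k$ steps succeeded, $I(H_k)$ would contain at least $k+1$ rules. So there is a first step $j\le k$ at which no such $Y$ exists. Put $I=I(H_{j-1})$. We claim that, for all $Y\subseteq X_j$,
$$g_m(Y)=1\quad\text{iff}\quad H_{j-1}\cup Y\text{ satisfies the heads of all rules in }I.$$
If $g_m(Y)=1$, then $H_{j-1}\cup Y$ is a model. It satisfies the bodies of the rules in $I$, and hence their heads. If $g_m(Y)=0$, then some rule fails at $H_{j-1}\cup Y$, and this rule belongs to $I(H_{j-1}\cup Y)=I$. This proves the claim.

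By Lemma 1, the claim gives a monotone formula for $g_m$ of size at most $|\Pi|$. □

Taking $m=\lceil(\log k)^{3/2}\rceil$, we get formulas on $n$ atoms with size $n^{1+o(1)}$ and alternation $1$, for which any translation of polynomial size must use $\Omega(n/\log^3n)$ rules.

## 5 Strong equivalence on substitutions

Theorem 1 preserves satisfaction. To replace a formula in the scope of explicit negation, we must also preserve falsification. The first step is to make a program as hard to falsify as possible.

Let $\varphi$ have atoms $p_1,\dots,p_n$, and put $Z:=\bigvee_i(p_i\wedge{\sim}p_i)$. Let $\Pi^\circ(\varphi)$ be the result of replacing each rule $F\to G$ of $\Pi(\varphi)$ by $F\to G\vee Z$.

**Lemma 5.** *The program $\Pi^\circ(\varphi)$ has the same models as $\varphi$, and every interpretation that falsifies $\Pi^\circ(\varphi)$ falsifies $\varphi$.*

*Proof.* The first claim holds because $Z$ is never satisfied. If $\langle H,T\rangle$ falsifies $\Pi^\circ(\varphi)$, then it falsifies some head, and therefore $Z$. So $H$ contains $p_i$ or ${\sim}p_i$ for every $i$, and $H$ and $T$ agree on these atoms. By induction, every formula over these atoms is then either satisfied or falsified. By (F1), $\Pi^\circ(\varphi)$ is not satisfied. Hence $\varphi$ is not satisfied, and so it is falsified. □

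It follows that a single explicit negation in front of a program is always enough.

**Theorem 5.** *Given a formula $\varphi$, one can compute in polynomial time programs $\Pi_1,\Pi_2$ in NNF, over the atoms of $\varphi$, such that $\varphi\cong\Pi_1\vee{\sim}\Pi_2$.*

*Proof.* Let $\beta$ be the description of $\varphi$ from Lemma 2, and put
$$\Pi_1:=\Pi(\varphi)\cup\{\neg\beta^*\to\bot\},\qquad\Pi_2:=\Pi^\circ({\sim}\varphi).$$
By Lemma 3 and (F2), the added rule is satisfied if $T\models\varphi$, and falsified otherwise. By (F1), $\Pi_1$ is therefore satisfied exactly when $\varphi$ is, and it is falsified whenever $\varphi$ is. By Lemma 5, ${\sim}\Pi_2$ is falsified exactly when $\varphi$ is, and it is satisfied only when $\varphi$ is. So the disjunction is satisfied iff $\varphi$ is satisfied, and falsified iff $\varphi$ is falsified. The result follows from (F4). □

The last theorem determines when this outer negation can be removed, and shows that removing it may be expensive.

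**Theorem 6.** *For any formula $\varphi$, the following are equivalent:*

1. *$\varphi\cong\Pi$ for some finite program $\Pi$ in NNF;*
2. *$\varphi\cong\psi$ for some $\psi$ that is a finite program or a formula in NNF;*
3. *the interpretations that falsify $\varphi$ form an increasing set.*

*Moreover, there are formulas of size $2^{O(\log^2m)}$ that meet these conditions, but for which every $\psi$ as in condition 2 has size $2^{\Omega(m)}$.*

*Proof.* Condition 1 implies condition 2 trivially, and condition 2 implies condition 3 by Lemma 1 and (F4).

Assume condition 3. By Lemma 4, there is a nested expression $E$ that is satisfied exactly when $\varphi$ is falsified. By (F5), take a nested expression $E'\cong{\sim}E\vee\neg E$ in NNF. The rule $\top\to E'$ is falsified iff $\langle H,T\rangle\models E$ and $T\models E$. By (F1), this happens iff $\varphi$ is falsified. If $\langle H,T\rangle\models\varphi$, then (F1) gives $T\not\models E$, so $\neg E$ is satisfied and so is the rule. Together with Lemma 5, this shows that $\Pi^\circ(\varphi)\cup\{\top\to E'\}$ is satisfied and falsified by the same interpretations as $\varphi$. Thus condition 1 holds.

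For the last claim, take $\varphi={\sim}\psi_{1,m}$. It is falsified exactly by the interpretations in (6), which form an increasing set. For $T=X\cup\{z\}$ and $H\subseteq X$, it is falsified iff $g_m(H)=1$. By Lemma 1, any $\psi$ as in condition 2 gives a monotone formula for $g_m$ of size at most $|\psi|$. □

**Example 3.** Let $T=\{p,q\}$. The formula ${\sim}(p\to q)$ is falsified by $\langle\emptyset,T\rangle$ but not by $\langle\{p\},T\rangle$. So no finite program and no formula in NNF can replace it in every context. Aguado et al. (2019) observed that their reduction of this formula to NNF does not preserve $\cong$. Theorem 6 shows that no other reduction can do so. □

## 6 Related work

The closest results are those of Cabalar and Ferraris (2007) and Cabalar, Pearce and Valverde (2005). The first paper proves that strongly equivalent programs exist and poses the question answered by Theorem 1. That question is still reported as open by Imaz (2024). The second paper gives an exponential translation over the original atoms and a polynomial one with auxiliary atoms. It also excludes polynomial translations over the original atoms into programs *without* nested expressions. Claim 3 of Theorem 3 extends that obstruction to programs in which each rule may have an arbitrary body or an arbitrary head, but not both. For non-monotone aggregates, Alviano, Faber and Gebser (2015) give a polynomial translation into monotone aggregates that uses auxiliary atoms.

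Aguado et al. (2019) handle arbitrary theories through a second reduct, in the style of Ferraris, and through a reduction to NNF that may leave implications nested. Theorem 1 removes those implications as well, so that the reduct for programs applies. The encoding with two copies of each literal in Lemma 2 is a variant of the one used by Pearce, Tompits and Woltran (2009).

Several of our methods come from Boolean complexity. Replacing complemented variables by threshold functions on inputs of fixed cardinality is the pseudo-complement technique of Berkowitz (1982), presented in Wegener (1987). Atserias, Galesi and Pudlák (2002) used it to simulate classical proofs with sequents of monotone formulas, which resemble reducts of rules. Theorem 2 adapts the classical analysis of Boolean functions by their alternation along chains (Gilbert 1954; Markov 1958). Theorem 4 is analogous to the lower bounds of Jukna (2004) and Kardeş (2026) on the number of negations in polynomial-size circuits, which also combine many disjoint copies of a function that is hard for monotone computation.

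## 7 Conclusions

Programs with nested expressions are, up to a polynomial, as succinct as arbitrary theories of Equilibrium Logic. This holds under strong equivalence, over the same atoms, and with or without explicit negation. The translation takes polynomial time and its worst-case number of rules is optimal. Two natural strengthenings are false: a polynomial translation into programs can neither use the fewest rules for each input nor preserve strong equivalence on substitutions.

We have not determined the best exponent. By Theorem 3 and Proposition 2, the worst-case size of a smallest program for a theory of size $s$ lies between $\Omega(s^3/\log^2s)$ and $O(s^{6.3})$. The deterministic algorithm has a much larger exponent because it relies on sorting networks, and we do not claim that it is practical. For programs with the fewest rules, Example 2 shows that the answer for $\chi_m$ is already governed by the monotone formula size of threshold functions, which is a long-standing open problem.
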